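\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{Theorem}

\newcommand{\e}{\operatorname{e}}
\newcommand{\length}{\operatorname{\lambda}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bfy}{{\mathbf y}}

\begin{document}
\title[A short proof of the Ciuperc\u{a}--Enescu inequality]
{A short proof of the Ciuperc\u{a}--Enescu inequality for parameter ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality of Ciuperc\u{a} and Enescu on colengths of tight closures of parameter ideals, under its original hypotheses. Colon capturing is not assumed, and nothing about tight closure is used beyond its definition.
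\end{abstract}

\maketitle

\section*{Introduction}

The multiplicity of a parameter ideal never exceeds its colength. In their work on Hilbert--Kunz multiplicities, K.-i.~Watanabe and K.~Yoshida predicted that the inequality is reversed when the ideal is replaced by its tight closure \cite[Conjecture 1.6]{WY}. This note concerns an inequality between colengths which explains that reversal. We begin by fixing the notation.

Throughout, $(R,\fm)$ is a Noetherian local ring of dimension $d$ and prime characteristic $p$, and $q$ denotes a power of $p$. We write $R^\circ$ for the set of elements lying in no minimal prime, and $I^{[q]}$ for the ideal generated by the $q$th powers of the elements of an ideal $I$. The {\it tight closure} $I^\ast$ is the ideal of all $u\in R$ for which there is $b\in R^\circ$ with $bu^q\in I^{[q]}$ for all large $q$. A {\it parameter ideal} is an ideal generated by a system of parameters, and $R$ is {\it equidimensional} if $\dim R/Q=d$ for every minimal prime $Q$. Length is denoted by $\length$ and Hilbert--Samuel multiplicity by $\e$.

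The predicted inequality was established by S.~Goto and Y.~Nakamura \cite[Theorem 1.1]{GN}.

\begin{Theorem}[Goto--Nakamura]\label{gn}
If $R$ is an equidimensional quotient of a Cohen--Macaulay local ring, then every parameter ideal $I$ satisfies $\e(I)\geq\length(R/I^\ast)$.
\end{Theorem}

C.~Ciuperc\u{a} and F.~Enescu deduced this from a finer inequality \cite[Theorem 1.1]{CE}, which is Theorem~\ref{main} below. Their proof transports a composition series of $R/I^\ast$ one step at a time, and quotes colon capturing \cite[Lemma 1.2]{CE} to see that no step collapses. Colon capturing is also quoted in the later treatments of Theorem~\ref{gn} in \cite{MQS} and \cite{DQV}, and most of the work lies there. Its usual proof, due to Hochster and Huneke \cite[(7.9)]{HH}, lifts the parameters to a regular sequence in a Cohen--Macaulay ring by repeated prime avoidance, and then compares a Frobenius power of the kernel with a complete intersection. Another proof passes through annihilators of local cohomology, combining results of Roberts and Schenzel \cite{R,S} with a theorem of Zhou \cite{Z}; see \cite{Q}, and compare \cite[Remark 1.10]{CE}.

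The proof in Section~1 consists of one induction and one injective map. We lift the parameters {\it arbitrarily} and append generators of the kernel. The resulting sequence generates an ideal primary to the maximal ideal, and this is all that the induction requires. There is thus no need to adjust the lifts, to use Frobenius in the Cohen--Macaulay ring (whose characteristic need not be $p$), or to introduce local cohomology. The statement of Lemma~\ref{uniform} is known from the works just cited, and the embedding and dimension shift in its proof are adapted from Zhou's argument for local cohomology \cite[Section 3]{Z}. The injective map condenses the composition series argument of \cite{CE}.

\section{The main result}

\begin{Theorem}[Ciuperc\u{a}--Enescu]\label{main}
Suppose that $R$ is equidimensional and is a quotient of a Cohen--Macaulay ring. For any system of parameters $x_1,\ldots,x_d$ and any positive integers $k_1,\ldots,k_d$,
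$$\length\big(R/(x_1^{k_1},\ldots,x_d^{k_d})^\ast\big)\geq k_1\cdots k_d\,\length\big(R/(x_1,\ldots,x_d)^\ast\big).$$
\end{Theorem}

There is nothing to prove if $d=0$, so we assume $d\geq1$. For a sequence $\bff=f_1,\ldots,f_r$ in a Noetherian local ring $(S,\fn)$ and a finitely generated $S$-module $M$, let $H^i(\bff;M)=H_{r-i}(\bff;M)$ denote Koszul cohomology. We use its long exact sequence \cite[1.6.11]{BH}, and the fact that it vanishes for $i<\depth M$ when the ideal $(\bff)$ is $\fn$-primary \cite[1.6.17]{BH}.

\begin{Lemma}\label{uniform}
For $R$ as in Theorem~\ref{main}, there is $c\in R^\circ$ such that
$$c\,\big((y_2,\ldots,y_d):y_1\big)\subseteq(y_2,\ldots,y_d)$$
for every system of parameters $\bfy=y_1,\ldots,y_d$.
\end{Lemma}

\begin{proof}
Write $R=S/K$ with $S$ Cohen--Macaulay. After localizing at the preimage $\fn$ of $\fm$, we may take $S$ to be local. Let $W\subseteq S$ be the preimage of $R^\circ$; it is closed under multiplication. We claim:
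\begin{quote}
{\it For each $i<d$ and each finitely generated $S$-module $M$, some $w\in W$ kills $H^i(\bff;M)$ for all sequences $\bff$ that generate an $\fn$-primary ideal.}
\end{quote}

We use induction on $i$, the case $i<0$ being trivial. If $w'$ works for a submodule $M'$ and $w''$ works for $M/M'$, then $w'w''$ works for $M$. By taking a prime filtration, we may therefore assume that $M=S/P$ with $P$ prime. If $P$ meets $W$, any $w\in P\cap W$ will do. Otherwise $P$ lies in the union of the preimages of the minimal primes of $R$, hence in one of them, and equidimensionality gives $\dim S/P\geq d$. Let $C$ be the quotient of $S$ by a maximal regular sequence in $P$. Then $C$ is Cohen--Macaulay and $P$ is a minimal prime of its support. So $\depth C=\dim C\geq d>i$, and there is an exact sequence $0\to M\to C\to N\to0$. It yields the exact sequence
$$H^{i-1}(\bff;N)\longrightarrow H^i(\bff;M)\longrightarrow H^i(\bff;C)=0,$$
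and the induction hypothesis for $N$ proves the claim.

Take $w$ as in the claim for $M=R$ and $i=d-1$, and let $c\in R^\circ$ be its image. Given $\bfy$, let $\bff$ consist of any lifts of $y_1,\ldots,y_d$, followed by generators of $K$. These generators act as zero on $R$, and appending an element that acts as zero replaces each $H^j$ by $H^j\oplus H^{j-1}$. Thus $H_1(\bfy;R)=H^{d-1}(\bfy;R)$ is a direct summand of $H^{d-1}(\bff;R)$, and $c$ kills it. In other words, if $\sum r_jy_j=0$, then $c(r_1,\ldots,r_d)$ is a combination of Koszul relations. In particular $cr_1\in(y_2,\ldots,y_d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n\geq1$ put $I_n=(x_1^n,x_2,\ldots,x_d)$. Since $x_1I_n\subseteq I_{n+1}$, we have $x_1I_n^\ast\subseteq I_{n+1}^\ast$, so multiplication by $x_1$ defines a map
\begin{equation}\label{inj}
R/I_n^\ast\longrightarrow I_1^\ast/I_{n+1}^\ast .
\end{equation}
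This map is injective. Indeed, let $x_1u\in I_{n+1}^\ast$. There is $b\in R^\circ$ such that, for every large $q$ and a suitable $a_q\in R$,
$$x_1^q\,(bu^q-a_qx_1^{nq})\in(x_2^q,\ldots,x_d^q).$$
Lemma~\ref{uniform}, applied to $x_1^q,\ldots,x_d^q$, gives $cbu^q\in I_n^{[q]}$. As $cb\in R^\circ$ does not depend on $q$, we get $u\in I_n^\ast$.

Taking lengths in (\ref{inj}), we find
$$\length(R/I_{n+1}^\ast)\geq\length(R/I_n^\ast)+\length(R/I_1^\ast),$$
and hence $\length(R/I_k^\ast)\geq k\length(R/I_1^\ast)$ for all $k\geq 1$. This holds for every system of parameters, listed in any order, so the theorem follows by raising the parameters to their powers one at a time.
\end{proof}

\begin{Remark}
The same map gives slightly more. Put $I_0=R$. For $n\geq1$, the injection (\ref{inj}) carries $I_{n-1}^\ast/I_n^\ast$ into $I_n^\ast/I_{n+1}^\ast$. The lengths of these modules therefore form a nondecreasing sequence, and so do their averages $\length(R/I_n^\ast)/n$. Consequently,
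$$\frac{\length\big(R/(x_1^{k_1},\ldots,x_d^{k_d})^\ast\big)}{k_1\cdots k_d}$$
is a nondecreasing function of each $k_j$.
\end{Remark}

We close by recovering Theorem~\ref{gn}, in the refined form given in \cite[Remark 1.8]{CE}.

\begin{Corollary}
For $R$ as in Theorem~\ref{main}, every parameter ideal $I$ and every $q$ satisfy
$$\length(R/I^\ast)\leq\length\big(R/(I^{[q]})^\ast\big)/q^d\leq\e(I).$$
\end{Corollary}

\begin{proof}
Let $I=(x_1,\ldots,x_d)$. Apply Theorem~\ref{main} to $x_1,\ldots,x_d$ and to $x_1^q,\ldots,x_d^q$. Since an ideal is contained in its tight closure, for every $n\geq1$ we obtain
$$\length(R/I^\ast)\leq\frac{\length\big(R/(I^{[q]})^\ast\big)}{q^d}\leq\frac{\length\big(R/(x_1^{nq},\ldots,x_d^{nq})\big)}{(nq)^d}.$$
By Lech's limit formula \cite[Theorem 14.12]{M}, the last term tends to $\e(I)$ as $n\to\infty$.
\end{proof}

\end{document}
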